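\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\H}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
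\DeclareMathOperator{\SO}{SO}
\renewcommand{\Re}{\operatorname{Re}}

\title[Finite formulas for traces of Green's functions]{The exact range of finite formulas for traces of Green's functions on $\H^q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfes, Funke, Herrero and Imamo\=glu recently found a finite formula for certain traces of the Green's function $G_s$ over geodesic hypersurfaces, for even $s$ and a class of non-cocompact arithmetic groups. We determine exactly when such a formula exists, for every cofinite group $\Gamma$, every linear combination of individual hypersurfaces and every $s$ with $\Re(s)>1$. The condition is that $s$ be an even integer and that a class in the first cohomology of $\Gamma$ vanish. For the normal derivative of $G_s$ the same holds with $s$ odd. In these cases we give an explicit formula and deduce rationality at special points. In all other cases the trace is not holonomic on any open set, and its special values cannot all be algebraic of bounded degree and polynomial height.
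\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} predicted that suitable Hecke translates of higher Green's functions take, at pairs of CM points, values that are algebraic multiples of logarithms of algebraic numbers. This is now a theorem of Bruinier, Li and Yang \cite{BLY}. Averaged analogues on $\H^3$ were found in \cite{HIPS}.

Alfes, Funke, Herrero and Imamo\=glu \cite{AFHI} replaced one of the two points by a geodesic hypersurface of $\H^q$. Their main theorem \cite[Theorems 1.6 and 5.11]{AFHI} evaluates the resulting traces by a finite formula, which implies rationality at special points. It has four hypotheses. The group preserves an even lattice $L$ that splits a hyperbolic plane over $\Z$. All hypersurfaces attached to a given norm and coset of $L$ have the same weight. These weights form a relation for a space of cusp forms. Finally, $s$ is an even integer. (For the rationality statement alone, the splitting is removed in \cite[Section 6.1]{AFHI}.)

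Here we drop all four hypotheses and give a necessary and sufficient condition for a finite formula to exist.

\bigskip
\noindent\emph{The case $q=2$.}
The shape of our formula can already be seen for $\Gamma=\mathrm{PSL}_2(\Z)$. Let $\tr_DG_s(\tau)$ be the sum of the cycle integrals of $G_s(\tau,\cdot)$ over the classes of binary quadratic forms of discriminant $D>0$. Let $e_2,e_3\in\Q[\Gamma]$ be the averages over the stabilizers of $i$ and $\rho=e^{\pi i/3}$, and write $4e_3-3e_3e_2e_3=\sum_\gamma a_\gamma\gamma$. If $\tau$ lies on no geodesic $S$ of discriminant $D$, then
\begin{equation}\label{eq:modular}
\tr_DG_2(\tau)=-2\sum_\gamma a_\gamma\sum_{S\text{ separating }\tau\text{ and }\gamma\tau}\sinh d(\tau,S).
\end{equation}
For $D=5$ and $\tau=\rho$ there are three points $\gamma\rho\neq\rho$ in this sum. Each has total weight $-\frac12$ and is separated from $\rho$ by two geodesics with $\sinh d(\rho,S)=1/\sqrt{15}$. The result is $2\sqrt{15}/5$, in agreement with \cite[Example 1.4]{AFHI}. Formula \eqref{eq:modular} makes no use of the cusp, which is why it generalizes. By contrast, we will see that $\tr_DG_3$ admits no finite expression in algebraic functions, logarithms and hypergeometric functions of algebraic arguments.

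\bigskip
\noindent\emph{The general case.}
Let $(V,Q)$ be a real quadratic space of signature $(1,q)$, $q\ge2$, with bilinear form normalized by $\ip XX=Q(X)$. We realize $\H^q$ as one sheet of $\{Q=1\}$, so that $\cosh d(P,R)=\ip PR$. For $X$ in the cone over $\H^q$ put $P_X:=X/\sqrt{Q(X)}$. Each $Y\in\cN:=\{Q=-1\}$ is a unit normal of the hypersurface $S_Y:=\H^q\cap Y^\perp$, and $|\ip PY|=\sinh d(P,S_Y)$.

Let $\Gamma$ be any discrete group of isometries of $\H^q$ of finite covolume. It may be cocompact or non-arithmetic, and it may contain reflections. For $\Re(s)>1$ its Green's function is $G_s(P,R):=\sum_{\gamma\in\Gamma}g_s(\ip P{\gamma R})$, where, as in \cite{AFHI},
\[
g_s(t):=\frac{\Gamma(s+q-2)\,t^{-(s+q-2)}}{2^{s+q-1}\pi^{\frac{q-1}2}\Gamma(s+\frac{q-1}2)}\;
{}_2F_1\Bigl(\frac{s+q-1}2,\frac{s+q-2}2;s+\frac{q-1}2;\frac1{t^2}\Bigr).
\]

\begin{definition}
A \emph{cycle of sign} $\eps\in\{\pm1\}$ is a $\Gamma$-invariant function $c:\cN\to\C$ with $c(-Y)=\eps c(Y)$, such that the hypersurfaces $S_Y$ with $c(Y)\ne0$ form a locally finite family. These are the \emph{walls} of $c$, and the components of the complement of their union are its \emph{chambers}. With $\mathrm d\sigma$ the hyperbolic measure on $S_Y$, we put
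\[
\tr_cG_s(P):=\sum_{Y\in\Gamma\backslash\cN}c(Y)\int_{\Gamma_Y\backslash S_Y}G_s(P,R)\dd\sigma(R)\qquad\text{if }\eps=+1.
\]
If $\eps=-1$, we replace $G_s(P,R)$ by its derivative in $R$ in the direction $Y$.
\end{definition}

The traces of \cite{AFHI} have sign $+1$. A cycle may also be supported on a single orbit of hypersurfaces. Define
\[
\psi^+_s(u):=u\;{}_2F_1\Bigl(\frac{2-s}2,\frac{s+q-1}2;\frac32;-u^2\Bigr),\qquad
\psi^-_s(u):={}_2F_1\Bigl(\frac{1-s}2,\frac{s+q-2}2;\frac12;-u^2\Bigr).
\]
For $P_0,P_1\in\H^q$ consider the function
\begin{equation}\label{eq:W}
W_{P_0,P_1}(P):=\frac12\sum_{Y\in\cN}c(Y)\bigl(\sgn\ip{P_1}Y-\sgn\ip{P_0}Y\bigr)\psi_s^\eps(\ip PY),
\end{equation}
where $\sgn 0=0$. The sum is finite, since only walls meeting the segment $[P_0,P_1]$ contribute.

We call $(s,\eps)$ \emph{critical} if $s\ge2$ is an integer and $\eps=(-1)^s$. In that case $W_{P_0,P_1}$ lies in the space $\cH_{s-1}$ of harmonic homogeneous polynomials of degree $s-1$ on $V$, and $\gamma\mapsto W_{P_0,\gamma P_0}$ is a cocycle. Its class
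\[
[c]\in H^1(\Gamma,\cH_{s-1})
\]
does not depend on $P_0$ (see Section \ref{sec:walls}).

\begin{theorem}\label{thm:formula}
Let $s\ge2$ be an integer. There is an element $\theta=\sum_\gamma a_\gamma\gamma\in\R[\Gamma]$ with $\sum_\gamma a_\gamma=1$ that annihilates $\cH_{s-1}$. For any such $\theta$, every cycle $c$ of sign $\eps=(-1)^s$ and every $P\in\H^q$ we have
\begin{equation}\label{eq:main}
\tr_cG_s(P)=\frac12\sum_\gamma a_\gamma\sum_{Y\in\cN}c(Y)\bigl(\sgn\ip{\gamma P}Y-\sgn\ip PY\bigr)\psi_s^\eps(\ip PY)+E_c(P).
\end{equation}
Both sums are finite. The function $E_c$ is real-analytic on $\H^q$, depends only on $[c]$ and linearly so, and vanishes identically if and only if $[c]=0$.
\end{theorem}

For $s=2+2j$ one has $\psi_s^+(u)=\sum_{r=0}^j\binom jr\frac{(j+\frac{q+1}2)_r}{(3/2)_r}u^{1+2r}$, the polynomial that occurs in \cite[Theorem 1.6]{AFHI}.

A converse requires a precise notion of finite formula, and we choose a generous one. Let $\cX:=\{X\in V_\C:Q(X)=1\}$ be the complexification of $\H^q$. A real-analytic germ on $\H^q$ is \emph{tame} if, for some proper algebraic subset $B\subset\cX$ not containing its base point, it continues analytically along every path in $\cX\setminus B$. Algebraic functions and, more generally, holonomic functions have tame germs at generic points. So does $h\circ a$, where $a$ is algebraic and $h$ solves a linear differential equation with polynomial coefficients. Sums and products of tame germs are tame. Our main result is the following.

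\begin{theorem}\label{thm:main}
Let $c\ne0$ be a cycle of sign $\eps$ and let $\Re(s)>1$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(s,\eps)$ is critical and $[c]=0$.
\item[(ii)] On each chamber, $\tr_cG_s$ is the restriction of a polynomial on $V$.
\item[(iii)] The germ of $\tr_cG_s$ at some point of some chamber is tame.
\end{enumerate}
\end{theorem}

In particular, the restriction to even $s$ in the finite formula of \cite{AFHI} cannot be removed. At odd $s$ it is the normal derivative of $G_s$ that has finite formulas.

The special values obey the same dichotomy. Let $k\subset\R$ be a field and $V_k$ a $\Gamma$-stable $k$-form of $(V,Q)$. For critical $(s,\eps)$, we call $c$ \emph{$k$-rational} if, whenever $c(Y)\neq0$, there is $t>0$ with $tY\in V_k$ and $c(Y)\in t^{s-1}k$. The height $H(\alpha)$ of an algebraic number is the largest absolute value of a coefficient of its minimal polynomial over $\Z$. We fix a norm $\|\cdot\|$ on $V$.

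\begin{theorem}\label{thm:values}
Let $c\neq 0$ be a cycle, let $\Re(s)>1$, and let $M$ be the $\Z$-span of a basis of $V$.
\begin{enumerate}
\item Suppose that condition \textup{(i)} holds and that $c$ is $k$-rational. Then
\[
Q(X)^{\frac{s-1}2}\tr_cG_s(P_X)\in k\qquad\text{for all }X\in V_k\text{ in the cone over }\H^q.
\]
If $k$ is a number field and $M\subset V_k$, then for $X\in M$ with $P_X$ in a compact set, the values $\tr_cG_s(P_X)$ have bounded degree, and their height is polynomially bounded in $\|X\|$.
\item Suppose that condition \textup{(i)} fails. Let $N\ge1$ and $0<\delta<1$. Then every non-empty open subset of $\H^q$ contains a point $P_X$, $X\in M$, such that $\tr_cG_s(P_X)$ is not an algebraic number of degree at most $N$ and height at most $\exp(\|X\|^\delta)$.
\end{enumerate}
\end{theorem}

Part (1) covers, for example, orthogonal groups over totally real fields. It also gives statements about individual hypersurfaces, the second of which has the form of the Gross--Zagier conjecture.

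\begin{corollary}\label{cor:hecke}
Let $s\ge2$ be an integer, and consider $k$-rational cycles of sign $(-1)^s$.
\begin{enumerate}
\item Any $1+\dim H^1(\Gamma,\cH_{s-1})$ of them have a non-trivial $k$-linear combination $c$ with $[c]=0$.
\item Let $T$ be a $k$-linear combination of Hecke operators attached to isometries that preserve $V_k$ and commensurate $\Gamma$. If $T[c]=0$, then $Q(X)^{\frac{s-1}2}(T\tr_cG_s)(P_X)\in k$ for all $X\in V_k$ in the cone over $\H^q$.
\end{enumerate}
\end{corollary}

Finally we return to the setting of \cite{AFHI}. Let $L\subset V$ be an even lattice, with dual $L'$ for the form $(X,Y):=2\ip XY$. Let $\Gamma\subset\SO(L)^+$ have finite index and act trivially on $L'/L$, and let $s\geq2$ be an integer. Take numbers $\lambda(\mu,m)=(-1)^s\lambda(-\mu,m)$, almost all zero, indexed by $\mu\in L'/L$ and $0<m\in\Z-Q(\mu)$. Put
\[
c_\lambda(Y):=\sum_{\mu,m:\ \sqrt m\,Y\in L+\mu}m^{\frac{s-1}2}\lambda(\mu,m).
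\]
For even $s$ we have $\tr_{c_\lambda}=\sum m^{\frac{s-1}2}\lambda(\mu,m)\tr_{\mu,m}$ in the notation of \cite{AFHI}. We call $\lambda$ a \emph{relation} if $\sum\lambda(\mu,m)a_g(\mu,m)=0$ for the Fourier coefficients $a_g$ of every $g\in S_{s+\frac{q-1}2,L^-}$, the space of cusp forms for the Weil representation of $(L,-Q)$.

\begin{theorem}\label{thm:lattice}
\begin{enumerate}
\item For every $L$ and every integer $s\ge2$, if $\lambda$ is a relation, then $[c_\lambda]=0$.
\item Let $s$ be even and let $L$ be the orthogonal sum of a hyperbolic plane and a lattice $K$. Assume that each coset $K+\mu$ represents every negative number in $\Z+Q(\mu)$. If $[c_\lambda]=0$, then $\lambda$ is a relation.
\end{enumerate}
\end{theorem}

The assumptions on $L$ in (2) hold when $L$ is unimodular, since $K$ can then be taken to be a sum of copies of $E_8(-1)$. For these lattices the cusp form hypothesis of \cite{AFHI} is therefore necessary. For instance, when $q=9$ the trace $\tr_{0,m}G_8$ has a finite formula if and only if Ramanujan's $\tau(m)$ vanishes.

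\begin{remark}
\begin{enumerate}
\item For $q=2$, a splitting into a local polynomial and Eichler integrals, analogous to \eqref{eq:main}, is due to Bringmann, Kane and Kohnen \cite{BKK}. L\"obrich and Schwagenscheidt \cite[Theorems 2.1 and 2.3]{LS} used it to prove the counterparts of Theorem \ref{thm:values}(1) and Corollary \ref{cor:hecke}(2) for cycle integrals of meromorphic forms on $\Gamma_0(N)$.
\item For $s=2$, piecewise linear theta lifts go back to \cite{Bor,BS}. Barnard \cite[Chapter 3]{Bar} identified piecewise linear automorphic functions with such lifts by a spectral argument, and Proposition \ref{prop:poly} is in the same spirit. For cocompact groups, $G_2$, polyhedral functions and cocycles occur together in the work of Fillastre and Veronelli \cite{FV}.
\item The classes $[c]$ are a group-theoretic version of the cycles with coefficients in \cite{Mil,FM}. Theorem \ref{thm:lattice}(1) is a form of the modularity theorem of Funke and Millson \cite{FM}. We derive it from \cite{RZ}.
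\item We expect that some special values are transcendental whenever (i) fails. We do not prove this. Theorem \ref{thm:values}(2) leaves open the possibility of algebraic values of very large degree or height.
\end{enumerate}
\end{remark}

Theorems \ref{thm:formula}--\ref{thm:values} are proved without theta lifts, in four steps.
\begin{enumerate}
\item The restriction of $\tr_cG_s$ to a chamber extends to an eigenfunction $F$ on $\H^q$, and $F-\gamma F$ is a finite sum of the form \eqref{eq:W}.
\item If $[c]=0$, the maximum principle shows that $F$ is a polynomial. Applying $1-\theta$ then computes it.
\item If $F$ is tame, we move its singular set in $\cX$ by $\Gamma$. This forces first $\psi_s^\eps$ and then $F$ to be a polynomial.
\item By Schneider's method, algebraic values of small height force $F$ to be algebraic.
\end{enumerate}

Section \ref{sec:prelim} collects auxiliary results. Step (1) occupies Section \ref{sec:int}, steps (2) and (3) Section \ref{sec:finite}, and step (4) Section \ref{sec:special}. Section \ref{sec:compl} treats even lattices and two examples.

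\section{Preliminaries}\label{sec:prelim}

We use the following standard properties of a cofinite group $\Gamma$. It is finitely generated and acts minimally on the sphere at infinity. Its quotient is compact outside finitely many cusps, and each cusp stabilizer contains a lattice of translations of rank $q-1$ (see \cite[Chapter 12]{Rat}). By Borel's density theorem, $\Gamma^0:=\Gamma\cap\SO(V)$ is Zariski dense in $\SO(V_\C)$. The group acts on functions by $(\gamma f)(P)=f(\gamma^{-1}P)$.

\subsection{Eigenfunctions and harmonic polynomials}
Let $\Delta=\operatorname{div}\operatorname{grad}$ be the Laplacian of $\H^q$ and put $\Lambda:=(s-1)(s+q-2)$. Off the diagonal, $g_s(\ip PR)$ is a $\Lambda$-eigenfunction of $\Delta$. For $Y\in\cN$ the function $u=\ip PY$ satisfies $|\operatorname{grad}u|^2=1+u^2$ and $\Delta u=qu$. Hence $f(u)$ is a $\Lambda$-eigenfunction exactly when
\begin{equation}\label{eq:ode}
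(1+u^2)f''+quf'=\Lambda f.
\end{equation}
The Taylor coefficients of a solution satisfy $(r+1)(r+2)b_{r+2}=(s-1-r)(s+q-2+r)b_r$. Thus $\psi_s^-$ and $\psi_s^+$ are the solutions with initial values $(1,0)$ and $(0,1)$ at $u=0$. They continue along every path in $\C\setminus\{\pm i\}$.

\begin{lemma}\label{lem:psi}
Let $\Re(s)>1$. If $(s,\eps)$ is critical, then $\psi_s^\eps$ is a polynomial over $\Q$ whose degree and parity are those of $u^{s-1}$. Otherwise $\psi_s^\eps$ cannot be continued along the closed segment $[0,i]$.
\end{lemma}

\begin{proof}
By the recursion, the series terminates in the critical case and has radius of convergence $1$ otherwise. In the latter case it is singular at $i$ or $-i$, hence at both by parity.
\end{proof}

A homogeneous polynomial of degree $n$ lies in $\cH_n$ if and only if its restriction to $\H^q$ has eigenvalue $n(n+q-1)$. We identify elements of $\cH_n$ with their restrictions. In the critical case write $n=s-1$ and $\psi_s^\eps=\sum_rb_ru^r$, and put
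\[
\cK(X,Y):=\sum_rb_r\ip XY^r\bigl(-Q(X)Q(Y)\bigr)^{\frac{n-r}2}.
\]
This polynomial is symmetric and homogeneous of degree $n$ in each variable. It equals $\psi_s^\eps(\ip XY)$ on $\H^q\times\cN$, so it is harmonic in each variable.

\begin{lemma}\label{lem:theta}
Let $n\ge1$ and let $V_k$ be a $\Gamma$-stable $k$-form of $(V,Q)$, where $k=\R$ is allowed. Then some $\theta\in k[\Gamma]$ with coefficient sum $1$ annihilates $\cH_n$.
\end{lemma}

\begin{proof}
The space $\cH_n$ is a non-trivial irreducible representation of $\SO(V_\C)$, and hence of $\Gamma$. By Burnside's theorem, $\C[\Gamma]$ maps onto the simple algebra $\operatorname{End}(\cH_n)$. The image of the augmentation ideal is a non-zero two-sided ideal. So some $\eta$ in the augmentation ideal acts as the identity, and $\theta=1-\eta$ works over $\C$. The conditions on $\theta$ are linear equations over $k$, so they also have a solution over $k$.
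\end{proof}

\subsection{Walls near the cusps}
Fix a cycle $c$ and a point $P_0\in\H^q$.

\begin{lemma}\label{lem:cusp}
There is a $\Gamma$-invariant family of disjoint closed horoballs, not containing $P_0$, with finitely many orbits and with complement relatively compact modulo $\Gamma$, such that the following holds. In upper half-space coordinates $(x,y)$ in which one of them is $\{y\ge1\}$, the walls meeting it are vertical and form finitely many families of equally spaced parallel hyperplanes. Moreover, $c$ is bounded.
\end{lemma}

\begin{proof}
Start with any invariant family of disjoint cusp horoballs missing $P_0$. It is empty if $\Gamma$ is cocompact. A wall that meets $\{y\ge1\}$ also meets $\{y=1\}$, which is compact modulo the translations in $\Gamma$. So there are finitely many such walls modulo translations. The hemispheres among them have bounded radius, and we exclude them by shrinking the horoballs. The translates of a vertical wall are parametrized by a subgroup of $\R$, which is discrete by local finiteness. They are therefore equally spaced. Finally, every wall meets the complement of the horoballs, so there are finitely many orbits of walls.
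\end{proof}

\begin{lemma}\label{lem:count}
For $\sigma>q-1$ we have $\sum_Se^{-\sigma d(P,S)}\ll e^{\sigma d(P,\Gamma P_0)}$, where $S$ runs over the walls.
\end{lemma}

\begin{proof}
By invariance and the triangle inequality, it suffices to prove convergence at $P=P_0$. The series $\sum_\gamma e^{-\sigma d(P_0,\gamma P_0)}$ converges, because balls of radius $r$ have volume $O(e^{(q-1)r})$. Every point outside the open horoballs is within a fixed distance $r_0$ of $\Gamma P_0$. Each ball of radius $r_0$ about an orbit point meets a bounded number of walls and horoballs. This gives the convergence of $\sum_Ae^{-\sigma d(P_0,A)}$ over the horoballs $A$. It also handles the walls whose point closest to $P_0$ lies in no horoball.

Suppose that this closest point lies in $A=\{y\ge1\}$. Write $P_0=(x_0,y_0)$, so that $y_0=e^{-d(P_0,A)}$. The wall $S$ is vertical, say at Euclidean distance $t$ from $P_0$. The closest point has height $\sqrt{t^2+y_0^2}\ge1$, and
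\[
\cosh d(P_0,S)=\sqrt{t^2+y_0^2}\big/y_0\ge\max(1,t)/y_0.
\]
By Lemma \ref{lem:cusp} and $\sigma>1$, these walls contribute $O(y_0^\sigma)$, uniformly in $A$. Summing over $A$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:max}
Let $s>1$ be real. A smooth $\Gamma$-invariant solution of $\Delta h=\Lambda h$ that is $o(y^{s+q-2})$ in every cusp is zero.
\end{lemma}

\begin{proof}
Let $\chi(y)\geq 0$ be smooth, equal to $0$ for $y\le2$ and to $1$ for $y\ge3$. Put $w=C+\chi(y)y^{s+q-2}$ in the horoballs and $w=C$ elsewhere. Since $y^{s+q-2}$ is a $\Lambda$-eigenfunction, $(\Delta-\Lambda)w<0$ everywhere for large $C>0$.

We may assume that $h$ is real. If it is positive somewhere, then $h/w$ attains a maximum $\eta>0$. At such a point $h-\eta w$ attains its maximum $0$, so $(\Delta-\Lambda)(h-\eta w)\le0$ there. This contradicts $(\Delta-\Lambda)w<0$. The same argument applies to $-h$.
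\end{proof}

\subsection{Analytic continuation}
The quadric $\cX$ is a connected complex manifold on which $\SO(V_\C)$ acts transitively. It retracts onto the sphere $S^q$, so it is simply connected. For a real-analytic function $f$ on $\H^q$, let $\pi:\mathcal R_f\to\cX$ be its Riemann domain, the connected manifold of all germs obtained from $f$ by analytic continuation. We say that a proper algebraic subset $B\subset\cX$ \emph{controls} $f$ if $\pi$ is a covering over $\cX\setminus B$.

\begin{lemma}\label{lem:control}
If one germ of $f$ at a point outside $B$ continues along every path in $\cX\setminus B$, then $B$ controls $f$. Consequently, if $B$ controls $f$ and $B'$ controls $f'$, then $B\cup B'$ controls $f-f'$.
\end{lemma}

\begin{proof}
The set $\pi^{-1}(B)$ is a proper analytic subset of $\mathcal R_f$, so its complement is connected. Hence every germ over $\cX\setminus B$ is reached from the given one along a path in $\cX\setminus B$, and it inherits the continuation property. The monodromy theorem gives the first claim. For the second, apply the first at a point of $\H^q\setminus(B\cup B')$.
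\end{proof}

\section{Hypersurface integrals of Green's functions}\label{sec:int}

\subsection{The integral over one hypersurface}
Let $\Re(s)>1$, $Y\in\cN$ and $u=\ip PY$. The derivative of $g_s(\ip PR)$ at $R\in S_Y$ in the direction $Y$ is $u\,g_s'(\ip PR)$. By invariance, the integrals
\[
\phi^+(u):=\int_{S_Y}g_s(\ip PR)\dd\sigma(R),\qquad
\phi^-(u):=\int_{S_Y}u\,g_s'(\ip PR)\dd\sigma(R)
\]
depend only on $u$.

\begin{lemma}\label{lem:kernel}
The integrals of the absolute values of both integrands are $O(e^{-(\Re(s)+q-2)d(P,S_Y)})$. There are solutions $\chi^\pm$ of \eqref{eq:ode} on $\R$ such that
\begin{equation}\label{eq:jump}
\phi^\eps(u)=\chi^\eps(u)-\tfrac12\sgn(u)\,\psi_s^\eps(u)\qquad(u\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Use polar coordinates on $S_Y$ about the point closest to $P$. Then $\ip PR=\sqrt{1+u^2}\cosh r$, and the radial density is a multiple of $\sinh^{q-2}r$. As $t\to\infty$, both $g_s(t)$ and $tg_s'(t)$ are $O(t^{-(\Re(s)+q-2)})$. This gives the bound outside the region $|u|,r\le1$.

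As $\varrho=d(P,R)\to0$ we have $\varrho^2\sim u^2+r^2$. The kernel has the singularity of a fundamental solution, namely $g_s'(\cosh\varrho)\sim-\varrho^{-q}/\mathrm{vol}(S^{q-1})$. Hence the first integrand is uniformly integrable in the remaining region. The second is asymptotic to
\[
-\frac{u}{\mathrm{vol}(S^{q-1})\,(u^2+r^2)^{q/2}},
\]
which is $-\frac12$ times the Poisson kernel of a Euclidean half-space. This proves the bound. Since the region $r\ge r_0$ contributes $O_{r_0}(|u|)$ to $\phi^-$, it also shows that $\phi^-(u)\to-\frac12$ as $u\to0^+$.

By \cite[Proposition 5.5]{AFHI},
\[
\phi^+(u)=\frac{\Gamma(\frac s2)\Gamma(\frac{s+q-2}2)}{4\sqrt\pi\,\Gamma(s+\frac{q-1}2)}(1+u^2)^{-\frac{s+q-2}2}\,
{}_2F_1\Bigl(\frac s2,\frac{s+q-2}2;s+\frac{q-1}2;\frac1{1+u^2}\Bigr).
\]
Gauss's connection formula at the argument $1$ gives
\[
\phi^+(u)=\alpha-\tfrac12|u|+O(u^2),\qquad
\alpha:=\frac{\Gamma(\frac s2)\Gamma(\frac{s+q-2}2)}{4\,\Gamma(\frac{s+1}2)\Gamma(\frac{s+q-1}2)}\neq0.
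\]
Both $\phi^+$ and $\phi^-$ solve \eqref{eq:ode} for $u\ne0$. So \eqref{eq:jump} holds for $\eps=+1$ with $\chi^+=\alpha\psi_s^-$.

Equation \eqref{eq:ode} has an unbounded solution, asymptotic to $u^{s-1}$ at $+\infty$. Hence the solutions that tend to zero there are proportional, and $\phi^-=-\phi^+/(2\alpha)$ for $u>0$. As $\phi^-$ is odd, \eqref{eq:jump} holds for $\eps=-1$ with $\chi^-=\psi_s^+/(4\alpha)$.
\end{proof}

\subsection{Traces and wall-crossing}\label{sec:walls}

\begin{proposition}\label{prop:F}
Let $c$ be a cycle of sign $\eps$ and let $\Re(s)>1$. The integrals defining $\tr_cG_s$ converge absolutely, and for $q-1<\sigma\le\Re(s)+q-2$ we have
\begin{equation}\label{eq:unfold}
\tr_cG_s(P)=\sum_{Y\in\cN}c(Y)\phi^\eps(\ip PY)\ll e^{\sigma d(P,\Gamma P_0)}.
\end{equation}
For each $P_0\in\H^q$ there is a real-analytic $\Lambda$-eigenfunction $F_{P_0}$ on $\H^q$, linear in $c$, such that
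\begin{equation}\label{eq:cross}
\tr_cG_s(P)=F_P(P),\qquad \gamma F_{P_0}=F_{\gamma P_0},\qquad F_{P_0}-F_{P_1}=W_{P_0,P_1}.
\end{equation}
\end{proposition}

\begin{proof}
The group $\Gamma_Y$ acts faithfully on $S_Y$. Unfolding therefore turns the integral over $\Gamma_Y\backslash S_Y$ into $\sum_{\gamma\in\Gamma/\Gamma_Y}\phi^\eps(\ip P{\gamma Y})$. Lemmas \ref{lem:count} and \ref{lem:kernel} justify this and give \eqref{eq:unfold}. Now put
\begin{equation}\label{eq:F}
F_{P_0}(P):=\sum_{Y\in\cN}c(Y)\Bigl(\chi^\eps(\ip PY)-\tfrac12\sgn\ip{P_0}Y\,\psi_s^\eps(\ip PY)\Bigr).
\end{equation}
Each term is a $\Lambda$-eigenfunction on all of $\H^q$. On any ball about $P_0$, all but finitely many terms agree with those of \eqref{eq:unfold}, by \eqref{eq:jump}. So the series converges locally uniformly, and its sum is a real-analytic eigenfunction by elliptic regularity. The identities \eqref{eq:cross} follow directly from \eqref{eq:F}.
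\end{proof}

If $P_0$ lies in a chamber, then $F_{P_0}=\tr_cG_s$ on that chamber. In the critical case $W_{P_0,P_1}$ is a combination of the polynomials $\cK(\cdot,Y)\in\cH_{s-1}$. Moreover
\begin{equation}\label{eq:cocycle}
W_{P_0,\gamma P_0}=F_{P_0}-\gamma F_{P_0}.
\end{equation}
This is a cocycle in $\gamma$, and replacing $P_0$ by $P_1$ changes it by the coboundary of $\pm W_{P_0,P_1}$. Thus $[c]$ is well defined and linear in $c$.

\section{Finite sum representations}\label{sec:finite}

\subsection{Existence}

\begin{proposition}\label{prop:poly}
Let $(s,\eps)$ be critical and $n=s-1$. Then $[c]=0$ if and only if $F_{P_0}\in\cH_n$.
\end{proposition}

\begin{proof}
If $F_{P_0}\in\cH_n$, then \eqref{eq:cocycle} is a coboundary. Conversely, suppose that \eqref{eq:cocycle} equals $p-\gamma p$ with $p\in\cH_n$. Then $h:=F_{P_0}-p$ is a $\Gamma$-invariant $\Lambda$-eigenfunction. By \eqref{eq:cross},
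\[
h(P)=\tr_cG_s(P)+W_{P_0,P}(P)-p(P).
\]
In a cusp, let $P=(x,y)$ range over $\Omega\times[1,\infty)$, where $\Omega$ is a closed ball containing a fundamental domain for the translations. By Lemma \ref{lem:cusp}, only finitely many walls meet this set. Hence $W_{P_0,P}$ ranges over finitely many elements of $\cH_n$. Since $\|P\|\ll y$, the last two terms are $O(y^n)$. The first is $O(y^{q-1/2})$ by \eqref{eq:unfold} with $\sigma=q-\frac12$. Both exponents are less than $s+q-2=n+q-1$, so $h=0$ by Lemma \ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Lemma \ref{lem:theta} provides $\theta$. Put $E_c:=\theta F_{P_0}$. This function is real-analytic and linear in $c$. It is independent of $P_0$, because $\theta W_{P_0,P_1}=0$. Since $\sum a_\gamma=1$, equation \eqref{eq:cocycle} gives
\begin{equation}\label{eq:solve}
F_{P_0}=\sum_\gamma a_\gamma W_{P_0,\gamma P_0}+E_c.
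\end{equation}
Taking $P_0=P$ and evaluating at $P$ gives \eqref{eq:main}. If $[c]=0$, then $E_c=0$ by Proposition \ref{prop:poly}. By linearity, $E_c$ depends only on $[c]$. If $E_c=0$, then $F_{P_0}\in\cH_{s-1}$ by \eqref{eq:solve}, so $[c]=0$.
\end{proof}

\subsection{Non-existence}
The next lemma moves the singular set of $F_{P_0}$ away from a given point while placing $P_0$ in a prescribed region.

\begin{lemma}\label{lem:move}
Let $B\subset\cX$ be a proper algebraic subset, $Z\in\cX$ and $P_0\in\H^q$. Let $U\subset\H^q$ be an open half-space. Then there is $\gamma\in\Gamma$ with $\gamma P_0\in U$ and $Z\notin\gamma B$.
\end{lemma}

\begin{proof}
By minimality and the compactness of the sphere at infinity, finitely many $\Gamma^0$-translates of $U$ cover the complement of a compact subset of $\H^q$. So $\Gamma^0$ is the union of a finite set and finitely many translates of $A:=\{\gamma\in\Gamma^0:\gamma P_0\in U\}$. Since $\SO(V_\C)$ is irreducible, $A$ is Zariski dense in it. By transitivity, $\{g:g^{-1}Z\in B\}$ is a proper closed subset of $\SO(V_\C)$, so it does not contain $A$.
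\end{proof}

\begin{proposition}\label{prop:parity}
Let $c\ne0$ and let $P_0$ lie in a chamber. If some $B$ controls $F_{P_0}$, then $(s,\eps)$ is critical.
\end{proposition}

\begin{proof}
Fix a wall $S_Y$. Choose isotropic vectors $\ell,\ell'\in Y^\perp$ with $\ell+\ell'\in\H^q$, so that $\ip\ell{\ell'}=\frac12$. The path
\[
Z(t):=\ell+(1-t^2)\ell'-itY\qquad(0\le t\le1)
\]
lies in $\cX$, starts in $\H^q$, and satisfies $\ip{Z(t)}Y=it$.

Suppose that $Y'\in\cN$ and $\ip{Z(t)}{Y'}=\pm i$. Then $Y'$ is orthogonal to $\ell+(1-t^2)\ell'$, and $t|\ip Y{Y'}|=1$. The orthogonal complement of $\ell+(1-t^2)\ell'$ is negative semi-definite and contains $Y$ and $Y'$. By the Cauchy--Schwarz inequality, $|\ip Y{Y'}|\le1$. Hence $t=1$ and equality holds, which means that $Y'\in\pm Y+\R\ell$.

Call the walls $S_{Y'}$ with $Y'\in\pm Y+\R\ell$ \emph{parallel}. In the upper half-space with $\ell$ at infinity, they are vertical hyperplanes parallel to $S_Y$. By local finiteness there is a slab on each side of $S_Y$ that contains none of them. Choose a Euclidean half-ball in each slab. These are hyperbolic half-spaces $U$ and $U'$, and $S_Y$ is the only parallel wall separating them.

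By Lemma \ref{lem:move} there are $\gamma,\gamma'\in\Gamma$ with $\gamma P_0\in U$, $\gamma'P_0\in U'$ and $Z(1)\notin\gamma B\cup\gamma'B$. The terms of $Y'$ and $-Y'$ in \eqref{eq:W} are equal. Thus \eqref{eq:cross} gives
\[
f:=\gamma F_{P_0}-\gamma'F_{P_0}=\sum_{j=1}^r\pm2c(Y_j)\,\psi_s^\eps(\ip{\cdot}{Y_j}),
\]
with one term for each wall separating $\gamma P_0$ from $\gamma'P_0$. We may take $Y_1=Y$, and then no other wall in the sum is parallel.

The terms with $j>1$ continue along the whole path $Z$, because their arguments avoid $\pm i$. The first term continues for $t<1$, and hence so does $f$. By Lemma \ref{lem:control}, the set $\gamma B\cup\gamma'B$ controls $f$. It does not contain $Z(1)$, so $f$ also continues through $t=1$. Since $c(Y)\ne0$, it follows that $\psi_s^\eps(it)$ continues through $t=1$. By Lemma \ref{lem:psi}, $(s,\eps)$ is critical.
\end{proof}

\begin{proposition}\label{prop:entire}
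Let $(s,\eps)$ be critical. If some $B$ controls $F_{P_0}$, then $F_{P_0}\in\cH_{s-1}$.
\end{proposition}

\begin{proof}
Write $F=F_{P_0}$ and $n=s-1$. For every $\gamma\in\Gamma$, the set $\gamma B$ controls $\gamma F$. It also controls $F$, because $F-\gamma F$ is a polynomial. By Lemma \ref{lem:move}, the open sets $\cX\setminus\gamma B$ cover $\cX$. So $\mathcal R_F\to\cX$ is a covering. Since $\cX$ is simply connected, $F$ extends to a holomorphic function on $\cX$.

The Laplacian is induced by the Casimir operator of $\SO(V_\C)$, which is a holomorphic differential operator on $\cX$. Hence the equation $\Delta F=n(n+q-1)F$ holds on all of $\cX$. Choose coordinates with $Q=x_0^2-x_1^2-\dots-x_q^2$. The points of $\cX$ with $x_0$ real and $x_1,\dots,x_q$ imaginary form a sphere $S^q$, on which the same operator is minus the spherical Laplacian. So $F|_{S^q}$ is a spherical harmonic of degree $n$, that is, the restriction of some $p\in\cH_n$. The sphere is totally real of maximal dimension in $\cX$, so $F=p$.
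\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:poly} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (iii) holds at $P_0$. By Lemma \ref{lem:control}, some $B$ controls $F_{P_0}$. Propositions \ref{prop:parity}, \ref{prop:entire} and \ref{prop:poly} then give (i).
\end{proof}

\section{Evaluation at special points}\label{sec:special}

\subsection{Rationality}
Let $\cH_n(k)$ be the space of elements of $\cH_n$ defined over $k$.

\begin{proof}[Proof of Theorem \ref{thm:values}(1)]
Put $n=s-1$. If $tY\in V_k$ and $c(Y)\in t^nk$, then $c(Y)\cK(\cdot,Y)\in k\,\cK(\cdot,tY)\subset\cH_n(k)$. So every $W_{P_0,P_1}$ lies in $\cH_n(k)$. Choose $\theta\in k[\Gamma]$ by Lemma \ref{lem:theta}. Then \eqref{eq:solve} shows that $F_P\in\cH_n(k)$ for all $P$. By homogeneity,
\[
Q(X)^{n/2}\tr_cG_s(P_X)=F_{P_X}(X)\in k.
\]
Only finitely many polynomials $F_P$ occur for $P$ in a compact set. This gives the bounds on degree and height.
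\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hecke}]
The classes of $k$-rational cycles lie in $H^1(\Gamma,\cH_n(k))$. As $\Gamma$ is finitely generated, this is a finite-dimensional $k$-form of $H^1(\Gamma,\cH_n)$. This proves (1).

A double coset $\bigsqcup_ig_i\Gamma$ acts on cycles and on invariant functions by $\sum_ig_i$, and it preserves $k$-rationality. By \eqref{eq:unfold} we have $T\tr_cG_s=\tr_{Tc}G_s$. The image $\overline F_c$ of $F_{P_0}$ in $C^\infty(\H^q)/\cH_n$ is $\Gamma$-invariant and independent of $P_0$, and \eqref{eq:F} gives $\overline F_{Tc}=T\overline F_c$. By \eqref{eq:cocycle}, the connecting homomorphism sends $\overline F_c$ to $-[c]$. Connecting homomorphisms commute with Hecke operators, so $[Tc]=T[c]=0$. Now apply Theorem \ref{thm:values}(1) to $Tc$.
\end{proof}

\subsection{The converse}
The following lemma is an instance of Schneider's method. For related results in one variable, see \cite{Sur}.

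\begin{lemma}\label{lem:schneider}
Let $f$ be holomorphic near the polydisc $\max_i|t_i|\le\varrho:=2^{q+2}+1$ in $\C^q$. Put $A_T:=\{0,\frac1T,\dots,1\}^q$. Suppose that there are constants $N$, $C$ and $0<\delta<1$ such that, for all integers $T\ge1$ and all $t\in A_T$, the number $f(t)$ is algebraic of degree at most $N$ with $\log H(f(t))\le CT^\delta$. Then $f$ is an algebraic function.
\end{lemma}

\begin{proof}
We begin with an interpolation estimate. Suppose that $\Phi$ is holomorphic near the polydisc, is bounded by $b$ on it, and vanishes on $A_T$. We claim that
\begin{equation}\label{eq:schwarz}
|\Phi|\le qb\,4^{-T}\qquad\text{on }[0,1]^q.
\end{equation}
In one variable, the $j$-th Lagrange basis polynomial for the nodes $0,\frac1T,\dots,1$ is bounded by $\binom Tj$ on $[0,1]$. By Hermite's formula, the interpolation error on $[0,1]$ for a function $\varphi$ bounded by $b$ on the disc is at most $b\varrho(\varrho-1)^{-T-2}$. Hence
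\[
\max_{[0,1]}|\varphi|\le2^T\max_j|\varphi(j/T)|+b(\varrho-1)^{-T}.
\]
Applying this to each variable in turn bounds $|\Phi|$ by $qb\,2^{qT}(\varrho-1)^{-T}$. This is \eqref{eq:schwarz}.

Let $\eta=(1-\delta)/(2q)$. For large $T$ put $D_0=\lceil T^{1-\eta}\rceil$ and $D_1=\lceil2^{q+1}NT^{q\eta}\rceil$. As $T\to\infty$ we have
\begin{equation}\label{eq:small}
D_0\log T'+D_1T'^{\,\delta}=o(T')\qquad\text{uniformly for }T'\ge T.
\end{equation}
We seek a non-zero $R\in\Z[t_1,\dots,t_q,z]$, of degree less than $D_0$ in each $t_i$ and less than $D_1$ in $z$, such that $\Phi(t):=R(t,f(t))$ vanishes on $A_T$. Let $\alpha$ be algebraic of degree $e\le N$, and let $a_0$ be the leading coefficient of its minimal polynomial. For $j<D_1$, the number $a_0^{D_1}\alpha^j$ is an integer combination of $1,\dots,\alpha^{e-1}$ with coefficients at most $(2H(\alpha))^{D_1}$. So we must solve at most $N(T+1)^q$ linear equations, whose integer coefficients are $e^{o(T)}$ by \eqref{eq:small}. There are $D_0^qD_1\ge2N(T+1)^q$ unknowns. Siegel's lemma gives $R$ with coefficients $e^{o(T)}$. Thus $|\Phi|\le e^{o(T)}$ on the polydisc.

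Suppose that $\Phi$ vanishes on $A_{T'}$ for some $T'\ge T$, and let $t\in A_{T'+1}$. By \eqref{eq:schwarz}, $|\Phi(t)|\le e^{o(T)}4^{-T'}$. On the other hand, $\Phi(t)$ is algebraic of degree at most $N$, and its logarithmic height is $o(T')$ by \eqref{eq:small}. If $T$ is large enough, independently of $T'$, Liouville's inequality forces $\Phi(t)=0$. By induction, $\Phi$ vanishes on a dense subset of $[0,1]^q$. So it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}(2)]
Suppose that a non-empty open set $U$ contains no such point. We may assume that $U$ lies in a chamber. Choose a basis $X_0,\dots,X_q\in M$ of $V$ with $P_{X_0}\in U$, and put $X(t):=X_0+\sum_it_iX_i$. Replace $X_0$ by a large multiple. Then $P_{X(t)}\in U$ for $t\in[0,1]^q$, and $f(t):=\tr_cG_s(P_{X(t)})$ is holomorphic near the polydisc of Lemma \ref{lem:schneider}. For $t\in A_T$, the vector $TX(t)$ lies in $M$ and has norm $O(T)$. So $f$ is algebraic by the lemma. The $t_i$ are rational functions on $\cX$, so $\tr_cG_s$ is algebraic on an open set and has a tame germ. By Theorem \ref{thm:main}, condition (i) holds, which is a contradiction.
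\end{proof}

\section{Complementary results: even lattices and examples}\label{sec:compl}

\subsection{Relations give trivial classes}
Let $n=s-1$. For $h\in\cH_n$ and $P_0,P_1\in\H^q$ put
\[
\Theta(P_0,P_1,h):=\sum_{Y\in L'}\bigl(\sgn\ip{P_1}Y-\sgn\ip{P_0}Y\bigr)h(Y)\,e(-Q(Y)\tau)\,\mathfrak e_{Y+L},
\]
where $e(z)=e^{2\pi iz}$. Only vectors with $Q(Y)<0$ contribute. We use the following result of Roehrig and Zwegers \cite[Lemma 3.6 and the proof of Theorem 2.8]{RZ}. There are $\C[L'/L]$-valued functions $\vartheta(P,h)$ of $\tau$, linear in $h$ and satisfying $\vartheta(\gamma P,h)=\vartheta(P,h\circ\gamma)$ for $\gamma\in\Gamma$, such that
\[
\Theta(P_0,P_1,h)+\vartheta(P_0,h)-\vartheta(P_1,h)
\]
transforms with weight $s+\frac{q-1}2$ for the Weil representation of $(L,-Q)$.

\begin{proof}[Proof of Theorem \ref{thm:lattice}(1)]
Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$. We must show that $(W_{P_0,\gamma_iP_0})_i$ lies in the image of the map $\cH_n\to\cH_n^r$, $p\mapsto(p-\gamma_ip)_i$. Let $(\varphi_i)_i$ be a linear functional that vanishes on this image, and put $h_i(Y):=\varphi_i(\cK(\cdot,Y))$. Then $h_i\in\cH_n$, and the choice $p=\cK(\cdot,Y)$ shows that $\sum_i(h_i-h_i\circ\gamma_i)=0$. Hence the correction terms cancel in
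\[
g:=\sum_i\Theta(P_0,\gamma_iP_0,h_i),
\]
and $g\in S_{s+\frac{q-1}2,L^-}$. By \eqref{eq:W} and the homogeneity of $\cK$,
\[
2\sum_i\varphi_i(W_{P_0,\gamma_iP_0})=\sum_{\mu,m}\lambda(\mu,m)a_g(\mu,m)=0.\qedhere
\]
\end{proof}

\subsection{Necessity of the cusp form condition}

\begin{proof}[Proof of Theorem \ref{thm:lattice}(2)]
Write $s=2+2j$ and $w=\frac{1-q}2-2j$. Let $f=\sum\lambda(\mu,m)F_{\mu,m,w}$ be the corresponding combination of the harmonic Maass--Poincar\'e series of \cite[Section 2.3]{AFHI}. Its non-holomorphic part consists of terms $a^-(\mu,-m)\Gamma(1-w,4\pi mv)e(-m\tau)\mathfrak e_\mu$ with $m>0$, where $\tau=u+iv$. The $a^-(\mu,-m)$ grow at most polynomially, since $\xi_wf$ is a cusp form. It suffices to show that they all vanish. Then $f$ is weakly holomorphic, and its principal part is a relation by the residue theorem.

Let $R^j_w$ be the iterated raising operator. For $\nu\in K'$, let $b_\nu(v)e(Q(\nu)u)$ be the Fourier term of $R_w^jf$ of index $(\nu,Q(\nu))$. By \cite[Theorem 5.9]{AFHI}, the trace is a non-zero multiple of the theta lift of $R_w^jf$. We use the expansion of this lift from \cite[Theorem 2.15]{Bru}, as recorded in the proof of \cite[Proposition 4.5]{AFHI}. For large $y$, and $x\in K\otimes\R$ outside a locally finite union of hyperplanes, it gives
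\begin{multline*}
\tr_{c_\lambda}G_s(x,y)=C_1y+C_2y^{1-s}\\
+C_3\,y\sum_{0\ne\nu\in K'}\sum_{l\ge1}e(l(\nu,x))\int_0^\infty b_\nu(t)\exp\Bigl(-\frac{\pi l^2y^2}t+2\pi tQ(\nu)\Bigr)\frac{\mathrm dt}{t^2},
\end{multline*}
with constants $C_1$, $C_2$ and $C_3\ne0$. The holomorphic part of $f$ contributes to finitely many $b_\nu$, each time $e^{-2\pi tQ(\nu)}$ times a polynomial in $1/t$. For fixed $x$, this produces a Laurent polynomial in $y$.

For the other part, write
\[
\Gamma(1-w,4\pi mv)e(-m\tau)=e(-m\overline\tau)\int_0^\infty(4\pi mv+r)^{-w}e^{-r}\dd r.
\]
On the factor multiplying $e(-m\overline\tau)$, the raising operator of weight $w'$ acts as $\partial_v+w'/v$. By induction, $R_w^j$ turns the integral into $(w)_j\,\omega_m(v)$, where $(w)_j\ne0$ and
\[
\omega_m(v):=v^{-j}\int_0^\infty r^j(4\pi mv+r)^{-w-j}e^{-r}\dd r>0.
\]
So the non-holomorphic part contributes a non-zero multiple of
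\[
\Sigma(x,y):=y\sum_{0\ne\nu\in K'}\sum_{l\ge1}a^-(\nu,Q(\nu))\,J_{|Q(\nu)|}(ly)\,e(l(\nu,x)),
\]
where $J_m(y):=\int_0^\infty\omega_m(t)e^{-\pi y^2/t-4\pi mt}t^{-2}\dd t>0$. From $\pi y^2/t+4\pi mt\ge4\pi y\sqrt m$ we get $J_m(y)\ll e^{-2\pi y\sqrt m}$ for $y\ge1$. Thus $\Sigma$ decays exponentially in $y$.

Now assume $[c_\lambda]=0$. For $x$ as above, the points $(x,y)$ with $y$ large lie in one chamber. By Proposition \ref{prop:poly}, the trace is a Laurent polynomial in $y$ there. So $\Sigma(x,y)$ is an exponentially decaying Laurent polynomial, and it vanishes. By continuity it vanishes for all $x$. If some $a^-(\nu,Q(\nu))$ were non-zero, choose such a $\nu$ with $|Q(\nu)|$ minimal. The $\nu$-th Fourier coefficient of $\Sigma$ would be the single non-zero term with $l=1$, a contradiction. By the assumption on $K$, every index $(\mu,-m)$ has the form $(\nu,Q(\nu))$. Hence all $a^-(\mu,-m)$ vanish.
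\end{proof}

\subsection{Examples}

\begin{example}
Let $\Gamma=\mathrm{PSL}_2(\Z)$ and $s=2$. On $\cH_1\simeq V_\C$, the elements $e_2$ and $e_3$ act as the orthogonal projections onto the lines of $i$ and $\rho$. Hence $e_3e_2e_3$ acts as $\cosh^2d(i,\rho)\,e_3=\frac43e_3$, and we may take $\theta=4e_3-3e_3e_2e_3$. The relevant space of cusp forms is Kohnen's space $S^+_{5/2}(\Gamma_0(4))=\{0\}$. So Theorems \ref{thm:formula} and \ref{thm:lattice}(1) give \eqref{eq:modular}.
\end{example}

\begin{example}
Let $\Gamma$ be generated by the reflections $r_0,\dots,r_q$ in the facets $S_{Y_0},\dots,S_{Y_q}$ of a Coxeter simplex of finite volume, compact or not. A cocycle $z$ with values in $\cH_1$ satisfies $r_iz(r_i)=-z(r_i)$, so $z(r_i)\in\C\ip\cdot{Y_i}$. The cocycles thus form a space of dimension at most $q+1$, which is the dimension of the space of coboundaries. Hence $H^1(\Gamma,\cH_1)=0$. For $s=2$, formula \eqref{eq:main} therefore holds with $E_c=0$ for every cycle of sign $+1$, including those supported on a single orbit.

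For instance, let $c=\frac12$ on the unit normals of all mirrors. Take $P_0$ inside the simplex, and choose signs so that $\ip{P_0}{Y_i}>0$. Writing $F_{P_0}=\ip\cdot A$, equation \eqref{eq:cocycle} for $\gamma=r_i$ becomes $\ip A{Y_i}=\frac12$. If $I$ is the incenter of the simplex and $r$ its inradius, then $A=I/(2\sinh r)$. For $P$ in the simplex we obtain
\[
\tr_cG_2(P)=\frac{\cosh d(P,I)}{2\sinh r}.
\]
\end{example}

\end{document}
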